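# The structures with countably many reducts up to existential positive interdefinability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $\omega$-categorical structures which have only countably many reducts up to existential positive interdefinability. They are the reducts of unary structures, the reducts of $(\mathbb Q,<)$ together with certain extensions by finitely many points, and the infinite perfect matching. In these cases every reduct is existentially positively interdefinable with one of finite signature. In all other cases there is a continuum of reducts. In algebraic terms, we compute, for every permutation group on a countably infinite set, the number of closed transformation monoids containing it.

## 1. Introduction

The problem comes from logic, its solution is stated in algebra, and the proof is combinatorial. We introduce it from each side.

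### 1.1. Introduction for model theorists

Many familiar $\omega$-categorical structures have finitely many reducts up to first-order interdefinability. There are five for $(\mathbb Q,<)$ [6], five for the random graph [18], and 116 for $(\mathbb Q,<,0)$ [11]. Up to primitive positive interdefinability, on the other hand, every countably infinite structure has a continuum of reducts, by a theorem of Bodirsky, Chen and Pinsker [2].

Existential positive interdefinability lies between these two notions. The same authors showed that the pure set has $\aleph_0$ reducts in this sense, and gave each of them a finite description [2]. For $(\mathbb Q,<)$ and the random graph there are results on the top of the corresponding lattice of reducts [3, 5]. Bodirsky and Pinsker left the classification for the random graph open [5, Section 3], and the problem is repeated in [17]. They expected that complete classifications would in general be impossible [4, Section 2].

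This leaves the question for which structures a countable list of finite descriptions exists at all. We have not seen it posed in this generality, and we answer it completely. Such a list exists for $(\mathbb Q,<)$, but not for $(\mathbb Q,<,0)$ or the random graph. To our knowledge, the pure set was the only positive case on record.

For the random graph, the theorem rules out a classification of this kind. We do not describe its lattice of reducts.

### 1.2. Introduction for algebraists

Let $G$ be a permutation group on a countably infinite set $X$. We count the submonoids of $X^X$ which contain $G$ and are closed under pointwise convergence. No assumption is made on $G$.

The number is always $\aleph_0$ or $2^{\aleph_0}$. For primitive $G$ it is $\aleph_0$ exactly when $G$ is highly set-transitive. For imprimitive groups the boundary is less predictable: the wreath product $S_d\wr \operatorname{Sym}(\omega)$ lies in countably many closed monoids for $d=2$, and in continuum many for $d=3$.

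### 1.3. Introduction for combinatorialists

A closed monoid is determined by a hereditary class of finite maps. For the full symmetric group, a finite map is described by the sizes of its fibres, and the countability proof in [2] rests on a well-quasi-order of such data. We use this idea in Section 4.

For $(\mathbb Q,<)$ the finite maps include all permutation patterns, and these have infinite antichains. We show that closure under composition makes the antichains harmless. For most other groups we do the opposite: we build an antichain into maps whose products forget it.

## 2. From reducts to monoids and finite maps

Throughout, $X$ is a countably infinite set.

### 2.1. The logical side

A *reduct* of a structure $\Delta$ on $X$ is a relational structure on $X$ whose relations are first-order definable in $\Delta$. A formula is *existential positive*, or *ep*, iff it is built from atomic formulas using $\wedge$, $\vee$ and $\exists$. A structure is *ep-closed* iff it contains every relation that it ep-defines. The ep-closed reducts represent the classes of reducts under ep-interdefinability.

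### 2.2. The algebraic side

For $G\le \operatorname{Sym}(X)$, let $\operatorname{Mon}(G)$ be the lattice of closed submonoids of $X^X$ containing $G$. Its least element is the closure $\overline G$ of $G$ in $X^X$. The lattice does not change when $G$ is replaced by its closure in $\operatorname{Sym}(X)$, so **we assume from now on that $G$ is closed in $\operatorname{Sym}(X)$**.

The group $G$ is *oligomorphic* iff it has finitely many orbits on $X^n$ for each $n$. Equivalently, it is the automorphism group of an $\omega$-categorical structure. It is *highly set-transitive* iff it is transitive on $n$-sets for each $n$, and *highly transitive* iff it is transitive on injective $n$-tuples for each $n$.

### 2.3. The correspondence

**Theorem 1** (see [4, Section 2]). *If $\Delta$ is $\omega$-categorical, then $\Gamma\mapsto\operatorname{End}(\Gamma)$ is an antiisomorphism from the lattice of ep-closed reducts of $\Delta$ onto $\operatorname{Mon}(\operatorname{Aut}\Delta)$.*

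A *pattern* is a map from a finite subset of $X$ to $X$. The *fibres* of a map are the non-empty preimages of points, and its *rank* is the number of its fibres. We write $p\preceq q$ iff $\beta p\alpha$ is a restriction of $q$ for some $\alpha,\beta\in G$. We call $p$ and $q$ *equivalent* iff $p\preceq q\preceq p$.

For $M\in\operatorname{Mon}(G)$, let $\operatorname{Pat}(M)$ be the set of finite restrictions of elements of $M$. It determines $M$, is closed under composition, and is downward closed under $\preceq$.

An *obstruction* of $M$ is a pattern outside $\operatorname{Pat}(M)$ all of whose proper restrictions lie in $\operatorname{Pat}(M)$. We call $M$ *finitely based* iff the domains of its obstructions have bounded size. This property does not depend on $G$.

**Lemma 2.** *If $G$ is oligomorphic and $M\in\operatorname{Mon}(G)$ is finitely based, then $M$ is the endomorphism monoid of a structure with finitely many relations.*

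*Proof.* Let $n$ bound the sizes of the obstructions. For one tuple $a$ from each orbit on $X^n$, take the relation $\{f(a):f\in M\}$. These relations are preserved by $M$. A map preserving them agrees with an element of $M$ on every $n$-set. It therefore contains no obstruction, and lies in $M$. ∎

## 3. The result

**Definition 3.** The group $G$ is

- *unary* iff $X$ has a partition into finitely many parts such that $G$ contains every permutation which maps each part to itself;
- *of order type* iff $X=F\sqcup Y$, where $F$ is finite (possibly empty) and $G$-invariant, $G$ is transitive on the $k$-subsets of $F$ for each $k\le |F|$, and $G\supseteq\{\mathrm{id}_F\}\times\operatorname{Aut}(Y,<)$ for some order with $(Y,<)\cong(\mathbb Q,<)$;
- *the matching group* iff it is the full automorphism group of a perfect matching on $X$.

**Theorem 4.** *For a closed group $G\le\operatorname{Sym}(X)$ the following are equivalent.*

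1. *$\operatorname{Mon}(G)$ is countable.*
2. *$\operatorname{Mon}(G)$ has no infinite descending chain.*
3. *The power set of $\omega$ has no order embedding into $\operatorname{Mon}(G)$.*
4. *$G$ is oligomorphic, and every $M\in\operatorname{Mon}(G)$ is the endomorphism monoid of a structure with finitely many relations.*
5. *$G$ is unary, of order type, or the matching group.*

*If these conditions hold, then $|\operatorname{Mon}(G)|=\aleph_0$. Otherwise $|\operatorname{Mon}(G)|=2^{\aleph_0}$.*

**Corollary 5.** *Up to ep-interdefinability:*

1. *$(\mathbb Q,<)$ has $\aleph_0$ reducts, each of which can be given a finite signature.*
2. *An $\omega$-categorical structure with primitive automorphism group has countably many reducts iff it is isomorphic to a reduct of $(\mathbb Q,<)$.*
3. *The random graph and $(\mathbb Q,<,0)$ have $2^{\aleph_0}$ reducts.*
4. *An equivalence relation whose classes all have the same finite size $d$ has countably many reducts iff $d\le 2$.*

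For (2), note that a primitive unary group is $\operatorname{Sym}(X)$, because "$x=y$ or $(x\,y)\in G$" is an invariant equivalence relation. The other assertions are read off from Definition 3.

Theorem 4 is assembled from four statements, which need some terminology. A *copy* of a finite set $A\subseteq X$ is a set $\alpha(A)$ with $\alpha\in G$. For $Y\subseteq X$, let $\operatorname{age}(Y)$ consist of the finite sets having a copy in $Y$.

**Definition 6.** A point $c\in Y$ is *critical in $Y$* iff $\operatorname{age}(Y\setminus\{c\})\ne\operatorname{age}(Y)$.

The group $G$ is *tight* iff, for each $k$, every infinite $Y\subseteq X$ with at least $k$ critical points contains a copy of every $k$-subset of $X$.

It is a *two-block group* iff there is a partition of $X$ into two infinite linearly ordered sets such that $G$ preserves the partition (possibly exchanging the blocks), and every finite partial injection preserving each block and its order extends to an element of $G$.

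In the theory of relations, the set of critical points is known as the kernel [13].

**Theorem 7.** *If $G$ is unary, of order type, or the matching group, then every $M\in\operatorname{Mon}(G)$ is finitely based.*

**Theorem 8.** *If the power set of $\omega$ does not embed into $\operatorname{Mon}(G)$, then $G$ is oligomorphic, and it is unary or tight.*

**Theorem 9.** *A tight oligomorphic group is of order type, the matching group, or a two-block group.*

**Theorem 10.** *If $G$ is a two-block group which is not unary, then the power set of $\omega$ embeds into $\operatorname{Mon}(G)$.*

These are proved in Sections 4, 5, 6 and 7, respectively.

*Proof of Theorem 4.* The groups in (5) are oligomorphic, so (5) implies (4) by Theorem 7 and Lemma 2.

Assume (4). There are only countably many $G$-invariant relations, which gives (1). The union of an ascending chain of ep-closed reducts is ep-closed. By (4) and Theorem 1 it is generated by finitely many of its relations, so the chain stabilizes. This gives (2).

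Each of (1) and (2) implies (3), and (3) implies (5) by Theorems 8–10.

Finally, $X^X$ has only $2^{\aleph_0}$ closed subsets. Adding to $\overline G$ all maps of rank at most $k$, for $k=1,2,\dots$, gives infinitely many closed monoids. ∎

### 3.1. Further notation and known facts

For finite $C\subseteq X$, let $G_C$ be the pointwise stabilizer of $C$, and let $\operatorname{acl}(C)$ be the union of its finite orbits. For oligomorphic $G$, the set $\operatorname{acl}(C)$ is finite and $\operatorname{acl}$ is a closure operator. We use the following results.

**(F1) Higman's lemma** [9]. The finite words over a well-quasi-ordered (wqo) set are wqo under embedding. Finite unions and products of wqo sets are wqo.

**(F2) Cameron's theorem** [6]. The closed highly set-transitive groups of countably infinite degree are the automorphism groups of the order, betweenness, circular order and separation relations on $\mathbb Q$, and the full symmetric group. In particular, a highly set-transitive group which is not highly transitive preserves a circular order up to reversal. The group $\operatorname{Aut}(\mathbb Q,<)$ is divisible [10], so it has no proper subgroup of finite index.

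**(F3) Neumann's lemma** (see [7]). A finite set which meets no finite orbit has a copy disjoint from any given finite set.

**(F4) Indiscernibles.** An infinite sequence of distinct points or tuples is *$C$-indiscernible* iff its increasing subsequences of each finite length lie in one $G_C$-orbit. Let $G$ be oligomorphic. By Ramsey's theorem and compactness, from any infinite sequence one can *extract* a $C$-indiscernible sequence in $X$, indexed by $\omega$ or $\mathbb Q$, whose finite increasing subsequences lie in orbits met by those of the original. From two sequences one can likewise extract two which are mutually indiscernible over $C$.

**(F5) Antichains.** Finite permutations have an infinite antichain under pattern containment [16]. By (F1), so do the permutations which are indecomposable under the direct sum $\oplus$.

**(F6) The Atkinson–Beals theorem** ([1]; see [12, Section 3]). Let a class of finite permutations be closed under patterns, and suppose its members of each degree $n$ form a group. Then for all large $n$ these groups follow one of the following families:

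- the symmetric groups;
- the natural cyclic groups, or the natural dihedral groups;
- for fixed $a,b$, the groups which permute the first $a$ points and the last $b$ points and fix the others, possibly extended by the reversal when $a=b$.

## 4. Groups with few monoids

We prove Theorem 7. If $M$ is not finitely based, it has obstructions $q_0,q_1,\dots$ of strictly increasing size. We call this an *obstruction sequence*. For $i<j$ we cannot have $q_i\preceq q_j$. Hence no wqo set of patterns contains infinitely many of the $q_n$.

We write $\mathcal P=\operatorname{Pat}(M)$ throughout this section.

### 4.1. Unary groups

This case extends the fibre-size argument of [2].

**Proposition 11.** *If $G$ is unary, then every $M\in\operatorname{Mon}(G)$ is finitely based.*

*Proof.* For each fibre of a pattern, record the part containing its value and the number of its points in each part. An embedding of the resulting words gives $\preceq$. By (F1), the set of all patterns is wqo. ∎

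### 4.2. Groups of order type

Let $X=F\sqcup Y$ be as in Definition 3. A pattern $h$ from $Y$ to $Y$ is *circular* iff its domain can be split as $A<B$ so that $h$ is weakly increasing or weakly decreasing when $B$ is listed before $A$.

**Lemma 12.** *Let $N$ be a set of patterns from $Y$ to $Y$ which contains the strictly increasing ones and is closed under restriction and composition. Then either $N$ contains all injective patterns, or there is $k$ such that every $h\in N$ becomes circular after deleting at most $k$ fibres.*

*Proof.* Apply (F6) to the injective members of $N$. The first family gives all injections. In the other cases it suffices to treat patterns $h$ of large rank.

In the third case, delete the fibres over the $\max(a,b)$ least and the $\max(a,b)$ greatest values. Then $h$ is monotone on every transversal of the remaining fibres. Changing one representative cannot change the direction, since two others determine it. So the remaining pattern is weakly monotone.

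In the second case, arrange the domain on a circle. On each transversal $T$, the map $h$ preserves or reverses the circular order. For $x\in T$, the points of $T\setminus\{x\}$ determine which of the two happens. Hence all points of the fibre of $x$ lie in the same gap of $T\setminus\{x\}$.

If some fibre were not an arc, two of its points would separate two points outside it. These can be chosen in different fibres, a contradiction. So the fibres are arcs, arranged in the circular order of their values or its reverse, and $h$ is circular. ∎

Call a pattern on $X$ *$k$-tame* iff it has at most $k$ *special* fibres, including all those which meet $F$ or have their value in $F$, whose deletion leaves a circular pattern.

**Lemma 13.** *For fixed $k$, the $k$-tame patterns are wqo.*

*Proof.* Number the special fibres. We may fix the following finite data: the intersections of these fibres with $F$, their values in $F$, the order of their values in $Y$, the direction of monotonicity, and whether there is a non-special fibre.

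Extend the cut $A<B$ to all points of the domain in $Y$, and list $B$ before $A$. Label each point by its side of the cut and by the number of its special fibre, or by $0$ if its fibre is not special. If all fibres are special, apply (F1) to this word.

Otherwise cut the word into consecutive factors, each containing the $0$-points of exactly one fibre. Attach to each factor the position of the value of that fibre among the special values in $Y$. Two applications of (F1) show that these words of factors are wqo.

An embedding between two such words preserves the sides of the cut, so it is increasing on $Y$. It matches fibres with fibres and preserves the order of their values. Hence it witnesses $\preceq$. ∎

**Proposition 14.** *If $G$ is of order type, then every $M\in\operatorname{Mon}(G)$ is finitely based.*

*Proof.* Suppose $(q_n)$ is an obstruction sequence. Call a point *ordinary* for $q_n$ iff its fibre and its value both lie in $Y$. At most $2|F|$ fibres are not ordinary. By Lemma 13, the number of ordinary fibres tends to infinity.

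Pass to a subsequence on which the following are constant:

- the set $F_0=F\cap\operatorname{dom}q_n$ and its partition into fibres;
- the restriction of $q_n$ to the points of $F_0$ which are mapped into $F$;
- the set $D=q_n(Y)\cap F$.

We may also assume that $|q_n^{-1}(c)\cap Y|$ is non-decreasing in $n$ for each $c\in D$.

Choose $E\subseteq F_0$ which is mapped bijectively onto $q_n(F_0)\cap F$. Since $G$ is transitive on the subsets of $F$ of each size, we may compose all $q_n$ with one element of $G$ so that $q_n(F_0)\cap F=E$. Then $\pi=q_n|_E$ is a permutation of $E$ independent of $n$. Let $N$ be the set of patterns $h$ from $Y$ to $Y$ with $\mathrm{id}_E\cup h\in\mathcal P$. It satisfies the hypothesis of Lemma 12.

*Step 1: $N$ contains all injections.* The $q_n$ have arbitrarily long strictly monotone restrictions to ordinary points. So there is a direction such that $\pi\cup h\in\mathcal P$ for every strictly monotone $h$ of that direction. Let $\ell$ be the order of $\pi$. Composing $2\ell-1$ such patterns gives the same statement for $\pi^{-1}$.

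Let $h_n$ be the restriction of $q_n$ to its ordinary points, with one fibre deleted. Then $\pi\cup h_n\in\mathcal P$. Hence $h_n$, followed by a strictly monotone map, lies in $N$. If $N$ did not contain all injections, Lemma 12 would make all $q_n$ $k$-tame for a single $k$. This contradicts Lemma 13.

Two consequences follow. First, for every $j$ we have $\pi^j\cup h\in\mathcal P$ iff $h\in N$. Second, if $N$ contains non-injective patterns of unbounded rank, then it contains all patterns from $Y$ to $Y$. Indeed, by restriction it contains maps of every size which identify exactly two points, and together with the injections these generate everything.

*Step 2: $N$ does not contain all patterns, and each $q_n$ has a fibre with value in $Y$ which has at least two points and is not contained in $F$.* Fix $q=q_n$ and take $m$ large.

Restrict $q_m$ to $F_0$ and to ordinary points from distinct fibres, and precompose with an increasing map of $Y$. This gives $e\in\mathcal P$ with $\operatorname{dom}e=\operatorname{dom}q$. It agrees with $q$ on the points of $F_0$ that $q$ maps into $F$, and sends all other points into $Y$. It identifies two distinct points iff both lie in $F_0$ and $q$ identifies them.

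Define $h$ on $\operatorname{ran}(e)\cap Y$ as follows.

- If $x\in Y$ and $q(x)=c\in F$, choose $h(e(x))\in q_m^{-1}(c)\cap Y$, with different choices for different $x$.
- If $q(x)\in Y$, let $h(e(x))$ be an ordinary point of $q_m$ depending only on $q(x)$. Choose these points so that their $q_m$-values are ordered like the values $q(x)$.

Then $q_m\circ(\pi^{-1}\cup h)\circ e$ is equivalent to $q$, and it uses only a proper restriction of $q_m$. Since $q\notin\mathcal P$, we have $h\notin N$. By Step 1, $h$ is not injective. Both assertions follow.

*Step 3: a contradiction.* By Steps 1 and 2, for large $n$ the map $q_n$ is injective on $Y\cap q_n^{-1}(Y)$. So, on a subsequence, there are $a\in F_0\setminus E$ and $y_n\in Y$ with $q_n(a)=q_n(y_n)\in Y$.

Suppose $D\subseteq E$. Then the range of $q_n$ lies in $E\cup Y$. Composing with $\mathrm{id}_E\cup\sigma_n$, for a suitable injection $\sigma_n$, makes $q_n$ increasing on its ordinary points. By Step 1 this composition can be undone within $\mathcal P$. We obtain an obstruction sequence of $2|F|$-tame patterns, which is impossible.

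So there is $c\in D\setminus E$. Choose $\gamma\in G$ with $\gamma(E\cup\{c\})=E\cup\{a\}$. Let $B,B'\subseteq Y$ be finite with $|B'|=|B|-1\ge1$, and let $m$ be large. Up to increasing maps of $Y$, we obtain three members of $\mathcal P$.

- Restricting $q_m$ to $E$, one point of $q_m^{-1}(c)\cap Y$ and $|B|-1$ ordinary points, and then applying $\gamma$, gives a bijection $w:E\cup B\to E\cup\{a\}\cup B'$.
- Restricting $q_m$ to $E\cup\{a\}$ and $|B|-1$ ordinary points gives a bijection $s:E\cup\{a\}\cup B'\to E\cup B$.
- Restricting $q_m$ to $E\cup\{a,y_m\}$ and $|B|-2$ ordinary points gives a map $t:E\cup\{a\}\cup B'\to E\cup Y$ which identifies exactly two points.

Both $s$ and $t$ agree with $\pi$ on $E$ and send all other points into $Y$. The map $sw$ is a permutation of a finite set, so its inverse is one of its powers. Hence $s^{-1}=w(sw)^{-1}\in\mathcal P$.

Therefore $ts^{-1}=\mathrm{id}_E\cup h\in\mathcal P$, where $h:B\to Y$ has rank $|B|-1$. As $B$ can be arbitrarily large, $N$ contains all patterns. This contradicts Step 2. ∎

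### 4.3. The matching

Let $G$ be the automorphism group of a perfect matching. We call its pairs *edges*, and the two points of an edge *partners*. Every finite partial injection which preserves edges and non-edges extends to an element of $G$.

The *graph* of a pattern has the fibres as its vertices. Two fibres are adjacent iff an edge joins them or their values are partners. In this subsection, a pattern is *$k$-tame* iff deleting at most $k$ vertices of its graph leaves components with at most two vertices.

**Lemma 15.** *For fixed $k$, the $k$-tame patterns are wqo.*

*Proof.* Number the deleted fibres and fix which of their values are partners. Record the numbers of edges within and between these fibres, and the number of points in each which have no partner in the domain.

For every remaining component record the same information, including its relations to the deleted fibres. Each record consists of finite data and a vector of natural numbers of bounded length. Domination of the first record, together with an embedding of the words of component records, gives $\preceq$. Now apply (F1). ∎

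**Proposition 16.** *If $G$ is the matching group, then every $M\in\operatorname{Mon}(G)$ is finitely based.*

*Proof.* Suppose $(q_n)$ is an obstruction sequence. An edge in the domain of a pattern is *split* iff its image consists of two points which are not partners. An edge in the range is *kept* iff its full preimage is an edge, and *created* otherwise. Every created edge is the image of two points which are not partners.

*Step 1: the maximal number of split edges of $q_n$ with disjoint images tends to infinity.* Otherwise, on a subsequence, delete the boundedly many fibres which meet a maximal such family. In what remains, adjacent fibres have values which are partners. This contradicts Lemma 15.

From a family of split edges with disjoint images, we can select a third whose images have edgeless union. Thus $\mathcal P$ contains every injective pattern with edgeless range.

*Step 2: the number of created edges is bounded.* Otherwise choose, over each of many created edges, two points which are not partners and map onto it. Select a third of these pairs with edgeless union. This shows that $\mathcal P$ contains every injective pattern with edgeless domain. With Step 1, it contains all injective patterns. Then $M\supseteq\operatorname{Sym}(X)$, contradicting Proposition 11.

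*Step 3: for large $n$, some fibre of $q_n$ contains two points which are not partners.* If $q_n$ has no such fibre, each of its fibres is a point or an edge. Deleting the fibres over the created edges then leaves a graph of maximal degree at most one. By Step 2 and Lemma 15, this happens for only finitely many $n$.

*Step 4: a normalization.* Take a transversal $T_n$ of the fibres over the created edges. Call a pair in $T_n$ *red* iff it is an edge, and *blue* iff its image is an edge. Then $T_n$ decomposes into alternating cycles, possibly of length two, and alternating paths which begin and end with a blue pair. Choose $T_n$ with as few cycles as possible.

Every point on a cycle forms a fibre on its own. Indeed, replacing it by another point of its fibre would open that cycle and close no new one.

Let $Z_n$ be the union of the cycles and of the preimages of the kept edges, and let $P_n$ be the union of the paths. Both $Z_n$ and $q_n(Z_n)$ are unions of edges, and $Z_n$ consists of singleton fibres.

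On a subsequence, the patterns $q_n|_{T_n}$ are equivalent and the number of kept edges is non-decreasing. Put $q=q_0$, $Z=Z_0$ and $P=P_0$. Multiplying by elements of $G$, we may assume that $q(Z)=Z$, that $Z\subseteq Z_m$ and $P=P_m$, and that every $q_m$ agrees with $q$ on $Z\cup P$.

Let $\pi=q|_Z$. Let $N$ be the set of patterns $h$ from $X\setminus Z$ to $X\setminus Z$ such that $\pi^j\cup h\in\mathcal P$ for some $j$. It is closed under restriction, composition and multiplication by $G_Z$.

*Step 5: $q\in\mathcal P$.* For large $m$, the pattern $q_m$ has many split edges with disjoint images which avoid the fibres over created edges, and which also avoid one fibre given by Step 3. Call them *spare*. Their images meet no edge in the range of $q_m$. We restrict $q_m$ in three ways.

(a) Restricting to $Z$ and points of spare edges shows that $\pi\cup h\in\mathcal P$ for every injective pattern $h$ on $X\setminus Z$ with edgeless range.

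(b) Restrict to $Z$, the two points from Step 3, and single points of spare edges. This gives members of $N$ of every size which have edgeless domain and range and identify exactly two points. With (a), $N$ contains every pattern with edgeless range.

(c) Restricting to $Z\cup P$ and single points of spare edges shows that $N$ contains $q|_P$, extended injectively by any number of points which add no edge to the domain or the range.

Let $b$ be the number of edges in $q(P)$. We claim that, for $i\le b$, the set $N$ contains every injective pattern with edgeless domain whose range contains exactly $i$ edges. All such patterns of a given size are equivalent, and the case $i=0$ is clear.

For $i>0$, list the blue pairs of $P$ along the paths, one path after another. The union of the first $i$ pairs contains $r<i$ edges. By induction we can map an edgeless set onto a set with $r$ edges. A restriction of a pattern from (c) then maps that set onto one with $i$ edges. This proves the claim.

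The restriction of $q$ to the complement of $Z$ takes its values outside $Z$, and has exactly $b$ edges in its range. Write it as $h_2h_1$, where $h_1$ has edgeless range $S$ and $h_2$ is injective on $S$. Both factors lie in $N$. By (a) we may insert $\pi\cup\mathrm{id}_S$ between them as often as needed to obtain the map $\pi$ on $Z$. Hence $q\in\mathcal P$, a contradiction. ∎

## 5. Groups with many monoids

We prove Theorem 8. The first assertion is quickly dealt with.

**Lemma 17.** *If $G$ is not oligomorphic, then the power set of $\omega$ embeds into $\operatorname{Mon}(G)$.*

*Proof.* For some $k$ there are infinitely many orbits on $k$-sets. Let $\mathcal S$ be a set of such orbits. Let $M_{\mathcal S}$ consist of $\overline G$ and of all maps which are constant on $A$ and on $X\setminus A$, for some $A$ with $|A|<k$ or $A\in\bigcup\mathcal S$.

The admissible sets $A$ form a closed subset of $2^X$, so $M_{\mathcal S}$ is closed. They are also closed under preimages by elements of $\overline G$, so $M_{\mathcal S}$ is a monoid. Its maps of rank two determine $\mathcal S$. ∎

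For the rest of this section, $G$ is oligomorphic.

### 5.1. An antichain of packings

Call a relation *flat* iff it is preserved by all permutations which map each part of some finite partition of $X$ to itself. Two points are *twins* for a relation iff they are equal or their transposition preserves it. This is an equivalence relation, and it has finitely many classes iff the relation is flat.

The next lemma is close in spirit to Shelah's analysis of non-monadic second-order quantifiers [15].

**Lemma 18.** *If $G$ is not unary, then for some finite $C$ there is a $G_C$-invariant binary relation which is not flat.*

*Proof.* Suppose not. We show by induction on $r\ge 3$ that every $r$-ary relation $R$ which is invariant under some $G_C$ is flat.

Write $x\sim_z y$ iff $x,y$ are twins for each of the $r$ relations obtained by fixing one coordinate of $R$ to $z$. By induction, $\sim_z$ has finitely many classes. Since $G_C$ has finitely many orbits, their number has a bound $k$ independent of $z$.

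For finite $D\supseteq C$, consider
$$U_D=\{(x,z): x\ne z,\ \ x\not\sim_z d\text{ for all }d\in D\}.$$
This relation is $G_D$-invariant, hence flat. Enlarge $D$ to $D'$ by adding two points from each part of a witnessing partition, or the only point of a singleton part. Whenever $(x,z)\in U_D$, there is $x'\in D'$ with $(x',z)\in U_D$, so $D'$ meets more $\sim_z$-classes than $D$. After at most $k$ enlargements we have $U_D=\emptyset$.

Now take one finite partition witnessing the flatness of the relations $\{(x,z):x\sim_z d\}$, for $d\in D$, and of all binary relations obtained from $R$ by identifying variables. Let $x,y$ lie in the same part. For $z\notin\{x,y\}$ we have $x\sim_z y$. Thus $(x\,y)$ preserves membership in $R$ for every tuple with an entry outside $\{x,y\}$. It does so for the other tuples by the choice of the partition. So $R$ is flat.

For each $r$, being twins for all $G$-orbits on $X^r$ is therefore an invariant equivalence relation with finitely many classes. There are only finitely many invariant equivalence relations, so the intersection over all $r$ also has finitely many classes. A permutation preserving these classes preserves every orbit, and lies in the closed group $G$. Hence $G$ is unary. ∎

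A *packing* is a non-empty finite family of disjoint finite subsets of $X$, each with at least two points. For $H\le G$, write $P\le_H Q$ iff some element of $H$ maps the members of $P$ into pairwise distinct members of $Q$.

**Lemma 19.** *Let $H$ have finite index in $L\le G$. If $P_0\le_L P_1\le_L\cdots$, then $P_i\le_H P_j$ for some $i<j$.*

*Proof.* Let $\alpha_n$ be the product of the witnesses leading from $P_0$ to $P_n$. For some $i<j$ we have $\alpha_j\alpha_i^{-1}\in H$, and this element witnesses $P_i\le_H P_j$. ∎

The following proof uses the familiar Ramsey argument which produces half graphs and matchings; compare [8].

**Proposition 20.** *If $G$ is not unary and $F\subseteq X$ is finite, then there is an infinite $\le_G$-antichain of packings whose members avoid $F$.*

*Proof.* Take $R$ and $C$ from Lemma 18, and regard $R(x,y)$ as a truth value. We first find a finite set $C'$ and packings $P_0,P_1,\dots$ of pairs, of increasing size, such that $P_i\not\le_{G_{C'}}P_j$ for $i<j$.

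*Case 1: there are distinct points $u_1,u_2,\dots$ with $R(u_i,u_j)\neq R(u_j,u_i)$ for all $i<j$.* By Ramsey's theorem we may assume that $R(u_i,u_j)$ is constant for $i<j$. To a permutation $\pi$ of degree $n$ assign the packing with members $\{u_i,u_{n+\pi(i)}\}$. An element of $G_C$ embedding one such packing into another preserves the order of the indices, so it gives a pattern containment. Use (F5) and $C'=C$.

Assume that Case 1 fails. Take an infinite sequence $(a_i)$ of points no two of which are twins. We may assume that $R$ is constant on pairs of distinct $a_i$, and also on the pairs $(a_i,a_i)$. Passing to a subsequence, and replacing $R$ by its converse if necessary, we find for $i<j$ points $b_{ij}\notin\{a_i,a_j\}$ with $R(a_i,b_{ij})\ne R(a_j,b_{ij})$.

By Ramsey's theorem, we may assume that the truth values of $R(a_l,b_{ij})$ and of $a_l=b_{ij}$ depend only on the order type of $(l,i,j)$. The equality then never holds.

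Put $y_t=b_{2t,2t+1}$, and put either $x_t=a_{2t}$ for all $t$ or $x_t=a_{2t+1}$ for all $t$. Then $R(x_s,y_t)$ takes a value $r_<$, $r_=$ or $r_>$ according as $s<t$, $s=t$ or $s>t$. The two choices give the same $r_<$ and opposite $r_=$, so we can arrange that $r_=\ne r_<$. In particular all these points are distinct.

Extract a $C$-indiscernible sequence $(x_t,y_t)_{t\in\mathbb Q}$. Since Case 1 fails, $R$ is constant on pairs of distinct $x_t$, and also on pairs of distinct $y_t$. Let $C'=C\cup\{x_0,y_0,x_1,y_1\}$ and $V=\{x_t,y_t:0<t<1\}$. Our packings will lie in $V$.

*Case 2: $r_<\ne r_>$.* Each $x_t\in V$ distinguishes $y_0$ from $y_1$ by means of $R$, and no $y_t\in V$ does. So the two kinds of points lie in different $G_{C'}$-orbits.

To a permutation $\pi$ assign the packing with members $\{x_{s_i},y_{t_{\pi(i)}}\}$, where $s_1<t_1<\dots<s_n<t_n$. For $s\ne t$, the value $R(x_s,y_t)$ determines whether $s<t$. An embedding of such packings therefore preserves the order of the indices. Use (F5) again.

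*Case 3: $r_<=r_>$.* We claim that if an element of $G_{C'}$ maps $x_t,y_t\in V$ into $V$, then their images have the same index. This is clear if $x_t$ and $y_t$ lie in different $G_{C'}$-orbits. Otherwise
$$R(y_t,y_0)=R(x_t,y_0),\qquad R(x_0,x_t)=R(x_0,y_t),\qquad R(y_t,x_i)=R(x_t,x_i)\quad(i=0,1).$$
So $R$ has the value $r_<$ on all pairs of points with different indices, and the claim follows from $r_=\ne r_<$.

For $n\ge3$ take distinct indices $t_1,\dots,t_n$ and the packing with members $\{y_{t_i},x_{t_{i+1}}\}$, reading $i$ modulo $n$. Together with the pairs $\{x_{t_i},y_{t_i}\}$ it forms a cycle of length $2n$. By the claim, an embedding of packings maps one such cycle injectively into the other. Hence the two cycles have the same length.

It remains to remove the parameters. We may assume that the $P_n$ avoid $\operatorname{acl}(\emptyset)$. We may also assume that they avoid a finite set $C''\supseteq C'\setminus\operatorname{acl}(\emptyset)$ which has at least three points and is disjoint from $\operatorname{acl}(\emptyset)$. Let $Q_n=P_n\cup\{C''\}$.

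A witness for $Q_i\le_G Q_j$ lies in the setwise stabilizer $L$ of $C''$, and witnesses $P_i\le_L P_j$. Since $L\cap G_{C'}$ has finite index in $L$, Lemma 19 excludes an infinite chain among the $Q_n$. By Ramsey's theorem they include an infinite antichain. Finally, move each of its packings off $F$ using (F3). ∎

### 5.2. From packings to monoids

A map $f\in X^X$ *realizes* a packing $P$ iff some element of $G$ maps the members of $P$ into pairwise distinct fibres of $f$.

**Lemma 21.** *Let $J\subseteq N$ be closed subsets of $X^X$, invariant under multiplication by $G$ on both sides. Assume that one of the following holds:*

*(a) $gf\in J$ for all $f,g\in N$;*

*(b) $J=\emptyset$, and for all $f,g\in N$ the map $gf$ lies in $N$ and has the same fibres as $f$.*

*Suppose there are packings $P_i$ and maps $f_i\in N\setminus J$, for $i\in\omega$, such that $f_i$ realizes $P_j$ iff $i=j$. Then the power set of $\omega$ embeds into $\operatorname{Mon}(G)$.*

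*Proof.* For $S\subseteq\omega$ put
$$M_S=\overline G\ \cup\ J\ \cup\ \{f\in N: f\text{ realizes no }P_i\text{ with }i\notin S\}.$$
Realizing a packing is an open condition, so all three sets are closed. They are invariant under multiplication by $G$, and hence by $\overline G$. Either hypothesis now shows that $M_S$ is a monoid. The maps $f_i$ are not injective, so $f_i\in M_S$ iff $i\in S$. ∎

*Proof of Theorem 8.* By Lemma 17, $G$ is oligomorphic. Suppose that it is neither unary nor tight. Then there are an infinite set $Y$, a finite set $K$ of critical points of $Y$, and a set $F$ with $|F|=|K|$ which has no copy in $Y$.

For each $c\in K$ choose a finite subset of $Y$ with no copy in $Y\setminus\{c\}$, and let $W$ be the union of these sets. Every copy of $W$ in $Y$ contains $K$.

Let $N$ consist of the maps $g$ such that

- $g(X)$ contains no copy of $F$, and
- whenever a finite set $S$ contains no copy of $F$, its image $g(S)$ contains no copy of $W$.

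Let $J$ consist of the maps whose image contains no copy of $F$ and no copy of $W$. These sets are closed and invariant, and they satisfy Lemma 21(a).

Take an antichain $(P_i)$ avoiding $F$ from Proposition 20. Let $f_i$ map $F$ bijectively onto $K$ and $X\setminus F$ onto $Y\setminus K$, with the members of $P_i$ as its only non-singleton fibres. If $f_i(S)$ contains a copy of $W$, then it contains $K$, so $S\supseteq F$. Hence $f_i\in N\setminus J$. Moreover, $f_i$ realizes $P_j$ iff $i=j$. Lemma 21 now contradicts the hypothesis. ∎

## 6. Tight groups

We prove Theorem 9. Throughout, $G$ is oligomorphic and tight. Indiscernible sequences are sequences of points indexed by $\omega$, and we identify them with their sets of terms.

### 6.1. Finite orbits

**Lemma 22.** *Either $G$ is of order type, or $G$ has no finite orbits and is not highly set-transitive.*

*Proof.* Let $F=\operatorname{acl}(\emptyset)$ and $Y=X\setminus F$.

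Suppose that $G$ is highly set-transitive on $Y$. For $K\subseteq F$, every point of $K$ is critical in $K\cup Y$. By tightness, every subset of $F$ of size $|K|$ is a copy of $K$.

The group induced on $Y$ by $G_F$ is closed, and has finite index in the group induced by $G$. So the latter is closed as well. By (F2) it contains $\operatorname{Aut}(Y,<)$ for an order of the type of $\mathbb Q$, and so does its subgroup of finite index. Thus $G$ is of order type.

Otherwise take an $\emptyset$-indiscernible sequence $I\subseteq Y$. There is a finite $A\subseteq Y$ with $\operatorname{age}(I\cup A)\ne\operatorname{age}(I)$, and we choose it minimal. It is non-empty, and its points are critical in $I\cup A$. By tightness, $I\cup A$ meets every orbit. Hence $F=\emptyset$. ∎

For the rest of this section, assume that $G$ has no finite orbits, is not highly set-transitive, and is not a two-block group. We show that it is the matching group.

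### 6.2. Two indiscernible sequences

The relation $\approx$ in the next proof comes from the theory of monomorphic decompositions [14]. The second half of the proof follows the pattern of the analysis of bounded profiles in [13].

**Lemma 23.** *If $S$ is finite and $I,J$ are $S$-indiscernible, then $\operatorname{age}(S\cup I)=\operatorname{age}(S\cup J)$.*

*Proof.* By (F4) we may assume that $I$ and $J$ are disjoint and mutually indiscernible over $S$. Put $Z=S\cup I\cup J$.

Suppose first that every finite set has a copy in $Z$. By (F3), every finite set has $|S|+1$ disjoint copies. Embedding their union into $Z$ shows that it has a copy in $I\cup J$. By compactness, $X$ can be partitioned into two ordered sets $X_1,X_2$ such that $G$ maps every finite set into $I\cup J$ respecting blocks and orders. So every finite partial injection preserving the blocks and their orders extends to an element of $G$.

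Write $x\approx y$ iff $A\cup\{x\}$ is a copy of $A\cup\{y\}$ for every finite $A$ avoiding $x$ and $y$. This relation is invariant, and it holds within each block.

If it held for one pair from different blocks, then sets with $(a+1,b)$ and $(a,b+1)$ points in the two blocks would always be copies of each other. Then $G$ would be highly set-transitive, as it would also be if a block were empty. So $\approx$ is an invariant equivalence relation with the two classes $X_1,X_2$. Both are infinite, since there are no finite orbits. Thus $G$ is a two-block group, contrary to our assumption.

Hence some $m$-set has no copy in $Z$. By tightness, every infinite subset of $Z$ has fewer than $m$ critical points.

Write $I_b,J_b$ for the first $b$ terms of $I,J$. From $S\cup J_b\cup I$ delete non-critical points of $S\cup J_b$, one at a time, as long as possible. We reach a set $K_b\cup I$ of the same age in which all points of $K_b$ are critical. In particular $|K_b|<m$. By mutual indiscernibility, $\operatorname{age}(K_b\cup I)\subseteq\operatorname{age}(S\cup J_m\cup I)$. With $K=K_m$, it follows that
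$$\operatorname{age}(Z)=\operatorname{age}(K\cup I).$$

Choose a finite $W\subseteq K\cup I$ all of whose copies in $K\cup I$ contain $K$. Let $A\subseteq Z$ be finite. For large $n\ge|A|$, the set $W'=S\cup I_n\cup J_n$ contains $A$, and $W'\setminus\{w\}$ contains a copy of $W$ for every $w\in W'\setminus S$.

Take $\alpha\in G$ with $\alpha(W')\subseteq K\cup I$. Then $K\subseteq\alpha(W'\setminus\{w\})$ for each such $w$, so $K'=\alpha^{-1}(K)$ is contained in $S$. The set $W'\setminus K'$ is mapped into $I$, which is $K$-indiscernible. Consequently $A$ is a copy of $(A\cap K')\cup B$ for any $B\subseteq I_n$ with $|B|=|A\setminus K'|$.

So $\operatorname{age}(Z)=\operatorname{age}(S\cup I)$. The same argument applies to $J$. ∎

### 6.3. The matching reappears

Fix an $\emptyset$-indiscernible sequence $I^*$. Call a finite set *free* iff it lies in $\operatorname{age}(I^*)$. Any two free sets of the same size are copies of each other.

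**Lemma 24.** *The group $G$ preserves a perfect matching, and a finite set is free iff it contains no edge of this matching.*

*Proof.* By Lemma 23, the set $\mathcal A(S)=\operatorname{age}(S\cup I)$ does not depend on the $S$-indiscernible sequence $I$. If $x\notin\operatorname{acl}(S)$, there is such a sequence beginning with $x$, and hence $\mathcal A(S\cup\{x\})=\mathcal A(S)$. For free $S$ we have $\mathcal A(S)=\operatorname{age}(I^*)$. We obtain:

(i) If $S$ is free and $x\notin\operatorname{acl}(S)$, then $S\cup\{x\}$ is free.

By spreading out a copy of a free set within $I^*$, we also obtain:

(ii) No point of a free set is algebraic over the others.

By (i), a finite set has the same algebraic closure as any of its maximal free subsets. Let $S$ be free and $y\in\operatorname{acl}(S\cup\{x\})\setminus\operatorname{acl}(S)$. Then $x\in\operatorname{acl}(S\cup\{y\})$, since otherwise $S\cup\{x,y\}$ would be free, contradicting (ii). Thus $\operatorname{acl}$ is a pregeometry whose finite independent sets are the free sets.

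Since $G$ is not highly set-transitive, there is a circuit, that is, a minimal non-free set. Its size $r$ is at least $2$, and every free $(r-1)$-set extends to a circuit of size $r$. Take disjoint $(r-1)$-subsets $A_1,A_2,\dots$ of $I^*$, and extend them to such circuits $B_1,B_2,\dots$. Put
$$Y_k=B_1\cup\dots\cup B_k\cup A_{k+1}\cup A_{k+2}\cup\cdots.$$
The union of the $A_i$ is independent, so the pregeometry on $Y_k$ is the direct sum of those on the displayed sets. Its only circuits are $B_1,\dots,B_k$, and all their points are critical. By tightness, every $k$-set has a copy in $Y_k$. As $k$ is arbitrary, all circuits in $X$ have size $r$, and distinct circuits are disjoint.

If $r\ge3$, take two $(r-1)$-subsets of $I^*$ with exactly one common point. They extend to circuits which meet. These circuits are distinct, because the union of the two subsets is free and has at least $r$ points. This is a contradiction, so $r=2$ and the circuits form a perfect matching. ∎

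*Proof of Theorem 9.* It remains to show that $G$ is the full automorphism group of the matching in Lemma 24. It acts highly set-transitively on the edges.

Suppose this action is not highly transitive. By (F2) it preserves a circular order up to reversal. Let $Y$ consist of two whole edges, one point from each of six edges on one arc between them, and one point from each of infinitely many edges on the other arc. The six points are critical, since a set with two whole edges and six points on each side has no copy once one of them is removed. But $Y$ contains no three edges. This contradicts tightness for $k=6$.

So the action on edges is highly transitive. Fix $n=2^m-1$ edges, where $m\ge2$. Let $H\le S_2\wr S_n$ be the group induced on their union by its setwise stabilizer. It maps onto $S_n$, with a kernel $K\le\mathbb F_2^n$ which is invariant under $S_n$.

By Lemma 24, $H$ is transitive on the $2^n$ transversals of these edges. Hence $2^n$ divides $|K|\,n!$. The largest power of $2$ dividing $n!$ is $2^{n-m}$, so $|K|\ge4$.

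Therefore $K$ contains a non-constant vector. Adding to it its image under a suitable transposition gives a vector of weight two, so $K$ contains all vectors of even weight. It follows that $G$ induces all of $S_2\wr S_{n-1}$ on any $n-1$ of the edges. Since $m$ and the edges were arbitrary and $G$ is closed, $G$ is the matching group. ∎

## 7. Two blocks

We prove Theorem 10. Let $G$ be a two-block group with blocks $X_1,X_2$, and let $G^0$ be the subgroup preserving each block. It is highly set-transitive on both.

**Lemma 25.** *If $G^0$ is highly transitive on each block, then $G$ is unary.*

*Proof.* Consider the finite partial injections $p$ of $X_1$ such that $p\cup\mathrm{id}_D$ extends to an element of $G$ for every finite $D\subseteq X_2$. They include the increasing ones, and are closed under composition and under conjugation by $G^0$.

By high transitivity, every finite partial injection with disjoint domain and range is conjugate to an increasing one. Every finite partial injection is a product of two such maps. Since $G$ is closed, it contains $\operatorname{Sym}(X_1)\times\{\mathrm{id}\}$. The same argument applies to $X_2$. ∎

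*Proof of Theorem 10.* By Lemma 25 and (F2), we may assume that $G^0$ preserves a circular order on $X_1$ up to reversal.

*Case 1: $G=G^0$.* Let $N$ consist of the maps $X\to X_2$ which are constant on $X_2$, and let $J$ consist of the constant maps in $N$. These sets satisfy Lemma 21(a).

For $n\ge4$, take points $p_1,\dots,p_{2n}$ of $X_1$ in circular order. Let $P_n$ consist of the chords $\{p_{2i},p_{2i+3}\}$, with indices modulo $2n$. Their crossing graph is a cycle of length $n$. Since $G$ preserves crossing, the $P_n$ form an antichain.

Choose $f_n\in N$ whose non-singleton fibres are $X_2$ and the members of $P_n$. As $G$ preserves $X_1$, the map $f_n$ realizes $P_m$ iff $m=n$. Lemma 21 applies.

*Case 2: $G$ exchanges the blocks.* Then $G^0$ preserves a circular order up to reversal on each block. Let $H$ be the subgroup of $G^0$ preserving both circular orders. It has finite index in $G$. Cut the circular orders to linear ones.

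By (F5), take an antichain $(\pi_n)$ of sum-indecomposable permutations of increasing degree. Put $\sigma_n=\pi_n\oplus\pi_n\oplus\pi_n$. Let $P_n$ have the members $\{x_i,y_{\sigma_n(i)}\}$, where $x_1<x_2<\cdots$ lie in $X_1$ and $y_1<y_2<\cdots$ lie in $X_2$.

Suppose that $P_n\le_H P_m$. On each block, the witness is increasing except for a rotation at one cut. The two cuts split at most two of the three summands of $\sigma_n$. A remaining summand is embedded in an order-preserving way in both blocks. So $\pi_n$ is contained in $\sigma_m$ and, being indecomposable, in $\pi_m$. Thus $n=m$. By Lemma 19 and Ramsey's theorem, we may pass to a subsequence which is a $\le_G$-antichain.

Let $N$ consist of the maps which are injective on each block and whose image lies in a single block. With $J=\emptyset$, it satisfies Lemma 21(b). Every member of $P_n$ has one point in each block, so there is $f_n\in N$ whose non-singleton fibres are exactly these members. Lemma 21 applies again. ∎

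## 8. Open problems

Theorem 4 gives the size of $\operatorname{Mon}(G)$ and the descending chain condition in the countable cases. Two further properties of the symmetric group, proved in [2], remain to be examined for the other groups of Definition 3.

- Is $\operatorname{Mon}(G)$ free of infinite antichains whenever it is countable?
- In that case, is every member of $\operatorname{Mon}(G)$ generated, as a closed monoid, by $G$ and finitely many further maps?
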